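\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Lagrangian combinatorics of the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

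\begin{abstract}
Ardila, Denham, and Huh expanded the products $\gamma^k\delta^{n-k-1}$ in the conormal Chow ring of a matroid $\M$ as sums over $nbc$ bases. The degrees of these products are the coefficients of $T_\M(x,0)$. We expand every mixed intersection of the three conormal classes $\gamma$, $\og$, and $\delta$, as a sum over internal nodes of Tutte's deletion--contraction tree. The degrees are the coefficients of $(T_\M(x,y)-x^{r+1}y^{n-r})/(x+y-xy)$. They therefore determine the whole Tutte polynomial, and they form a Lorentzian array. We deduce these results from a cancellation-free formula that holds in every degree and for an arbitrary pair of loopless matroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\M$ be a matroid without loops or coloops on a totally ordered set $E$ of size $n+1$. Write $r+1$ and $s+1$ for the ranks of $\M$ and of its dual $\M^\perp$, so that $r+s=n-1$. The conormal fan of $\M$, constructed by Ardila, Denham, and Huh in \cite{ADH1}, carries three convex piecewise linear classes $\gamma$, $\og$, and $\delta$. The main theorem of their sequel \cite{ADH2} is the identity
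\begin{equation}\label{eq:ADH}
\gamma^k\delta^{n-k-1}=\sum_B x_{\F^+(B)|\G^+(B)}
\end{equation}
in the conormal Chow ring, where $B$ runs over the $nbc$ bases of internal activity $k+1$. Each summand has degree $1$. Thus \eqref{eq:ADH} computes the coefficient $t_{k+1,0}$ of the Tutte polynomial $T_\M(x,y)=\sum t_{i,j}x^iy^j$.

In this paper we compute all monomials in the three classes. The terms are indexed by nodes of the \emph{Tutte tree} of Definition \ref{def:tree}, and the maximal biflags that appear are constructed in Section \ref{sec:biflags}.

\begin{theorem}\label{thm:nodes}
For all $a,b,c\ge0$ with $a+b+c=n-1$, we have
\[
\gamma^a\,\og^b\,\delta^c=\sum_v x_{\F^+(v)|\G^+(v)}
\]
in the conormal Chow ring of $\M$, where $v$ runs over the internal nodes of the Tutte tree of type $(r-a,s-b)$.
\end{theorem}

For $b=0$ this is \eqref{eq:ADH}, term by term (Remark \ref{rem:recover}). The other values of $b$ supply the rest of the Tutte polynomial. Set
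\[
d_{a,b}=\deg(\gamma^a\og^b\delta^{n-1-a-b})\qquad\text{and}\qquad \epsilon=\gamma+\og-\delta,
\]
with $d_{a,b}=0$ when an exponent is negative.

\begin{theorem}\label{thm:tutte}
The following hold.
\begin{enumerate}
\item The Tutte polynomial of $\M$ is
\[
T_\M(x,y)=x^{r+1}y^{s+1}+(x+y-xy)\sum_{a,b}d_{a,b}\,x^ay^b.
\]
\item For all $a,b,c\geq0$ with $a+b+c=n-2$, we have
\[
\epsilon\,\gamma^a\,\og^b\,\delta^c=\sum_B x_{\F^+(B)|\G^+(B)},
\]
where $B$ runs over the bases of internal activity $a+1$ and external activity $b+1$.
\end{enumerate}
\end{theorem}

The bases in (2) are exactly those missed by \eqref{eq:ADH} and its dual. Both theorems come from Theorem \ref{thm:general}, which allows an arbitrary second matroid in place of $\M^\perp$ and determines $\gamma^a\og^b\delta^c$ in every degree.

\subsection{Enumerative combinatorics of matroids.}

From now on, $\M$ and $\N$ are loopless matroids on $E$ of ranks $r+1$ and $s+1$. Statements that mention only $\M$ refer to the pair $(\M,\M^\perp)$. For $X\subseteq E$, we write $X_{>e}$ for the set of elements of $X$ larger than $e$.

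\begin{definition}\label{def:tree}
The \emph{Tutte tree} of $(\M,\N)$ is a binary tree whose nodes are pairs $(S,T)$ of disjoint subsets of $E$. Its root is $(\emptyset,\emptyset)$. A node is a \emph{leaf} if $\cl_\M(S)\cup\cl_\N(T)=E$. Otherwise it is \emph{internal}, its \emph{pivot} is
\[
e=\max\big(E-(\cl_\M(S)\cup\cl_\N(T))\big),
\]
and its children are $(S\cup e,T)$ and $(S,T\cup e)$. The \emph{type} of $(S,T)$ is $(|S|,|T|)$.
\end{definition}

For $\N=\M^\perp$, this is the classical computation of $T_\M$ that contracts $S$, deletes $T$, and skips loops and coloops. Its leaves correspond to the bases \cite{Tutte,Crapo,GM}. Theorem \ref{thm:nodes} shows that its internal nodes count intersection numbers, and Hodge theory then gives the following inequalities.

\begin{corollary}\label{cor:lorentz}
The polynomial $\sum_{a+b+c=n-1}d_{a,b}\frac{x^ay^bz^c}{a!\,b!\,c!}$ is Lorentzian. In particular, the coefficients of
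\[
\frac{T_\M(x,y)-x^{r+1}y^{s+1}}{x+y-xy}
\]
are log-concave along every row, column, and antidiagonal:
\[
d_{a,b}^2\ge d_{a-1,b}\,d_{a+1,b},\qquad
d_{a,b}^2\ge d_{a,b-1}\,d_{a,b+1},\qquad
d_{a,b}^2\ge d_{a-1,b+1}\,d_{a+1,b-1}.
\]
\end{corollary}

The row $b=0$ is Brylawski's conjecture on the $h$-vector of the broken circuit complex \cite{Bry}, proved in \cite{ADH1}. That statement does not extend to all rows of $(t_{i,j})$, which need not even be unimodal \cite{Sch}. Corollary \ref{cor:lorentz} extends it to an array that carries the same information as $T_\M$. For instance, the third inequality at $a=b=1$ gives
\[
(t_{2,1}+t_{2,0}-t_{3,0})^2\ \ge\ t_{3,0}\,t_{0,3}.
\]

\begin{remark}
The closest earlier result beyond \cite{ADH1,ADH2} is due to Berget, Eur, Spink, and Tseng \cite{BEST}. They express a four-variable transform of the full Tutte polynomial through tautological Chern classes on the permutohedral variety, using valuativity, and they prove log-concavity for its coefficients. Their array differs from ours: by Theorem \ref{thm:tutte}, their polynomial is the positive combination
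\[
(x+y)^n+(z+w)\sum_{a,b}d_{a,b}\,(x+y)^{a+b}(y+z)^{r-a}(x+w)^{s-b}.
\]
Other intersection numbers on the conormal fan are computed in \cite{BKW}, in order to find polar degrees of reciprocal linear spaces.

The divisibility of $T_\M-x^{r+1}y^{s+1}$ by $x+y-xy$ is classical and underlies Brylawski's linear relations \cite{Bry}. Coefficientwise comparison of such quotients defines the Tutte polynomial poset studied in \cite{KL}. To our knowledge, the identification of the coefficients with mixed intersection numbers, and their Lorentzian property, are new.
\end{remark}

\begin{example}\label{ex:pyramid}
Our running example is the graph of the square pyramid, labelled as in \cite{ADH2}. Its triangles are $015$, $126$, $237$, $034$, and its three-element cocircuits are $045$, $156$, $267$, $347$. Here $n=7$, $r=s=3$, and
\[
T_\M=x^4+4x^3+6x^2+3x+4x^2y+9xy+4xy^2+3y+6y^2+4y^3+y^4.
\]
The numbers $d_{a,b}$ are shown below. The first row is the one computed by \eqref{eq:ADH}.
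\[
\begin{array}{|c|cccc|}\hline
 & a=0&a=1&a=2&a=3\\ \hline
b=0&3&6&4&1\\
b=1&6&6&3&1\\
b=2&4&3&2&1\\
b=3&1&1&1&1\\ \hline
\end{array}
\]
\end{example}

\subsection{Lagrangian combinatorics of a pair of matroids.}

The definitions of \cite{ADH1} make sense for any pair $(\M,\N)$.
\begin{itemize}
\item A \emph{column} $F|G$ consists of a flat $F$ of $\M$ and a flat $G$ of $\N$ with $F\cup G=E$. We call $F$ its \emph{flat} and $G$ its \emph{coflat}, and we say that it \emph{covers} the elements of $F\cap G$.
\item Columns are ordered by $F|G\le F'|G'$ if $F\subseteq F'$ and $G\supseteq G'$.
\item A \emph{biflat} is a column other than $\emptyset|E$, $E|\emptyset$, and $E|E$. It is \emph{mixed} if $F\neq E$ and $G\ne E$.
\item A \emph{biflag} $\F|\G$ is a chain of biflats that leaves some element of $E$ uncovered.
\end{itemize}
Take one variable $x_{F|G}$ for each biflat, write $x_{\F|\G}$ for the product over a set $\F|\G$ of biflats, and put
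\[
\gamma_e=\sum_{e\in F\ne E}x_{F|G},\qquad
\og_e=\sum_{e\in G\ne E}x_{F|G},\qquad
\delta_e=\sum_{e\in F\cap G}x_{F|G}.
\]
The ring $A_{\M,\N}$ is the real polynomial ring in these variables modulo the monomials of non-biflags and the forms $\gamma_e-\gamma_f$ and $\og_e-\og_f$. The form $\epsilon=\gamma_e+\og_e-\delta_e$ is the sum of the variables of the mixed biflats. Hence the classes $\gamma,\og,\delta$ of $\gamma_e,\og_e,\delta_e$ do not depend on $e$.

The biflags index those cones of the bipermutohedral fan of \cite{ADH1} that lie in $\trop(\M)\times\trop(\N)$. Indeed, for a point in the relative interior of a cone, the sets $F$ and $G$ are the superlevel sets of its two coordinates. These cones form a unimodular fan $\Sigma_{\M,\N}$ that is balanced with all weights $1$. So there is a linear map $\deg\colon A^{r+s}_{\M,\N}\to\mathbb R$ that sends the monomial of every biflag of length $r+s$ to $1$. For $\N=\M^\perp$ we recover the conormal fan and its Chow ring.

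For $0\le i\le r$, let $\M^{(i)}$ be the truncation of $\M$ to rank $i+1$. Its flats are $E$ and the flats of $\M$ of rank at most $i$. Define $\N^{(j)}$ in the same way.

\begin{definition}\label{def:words}
Let $w=w_0\cdots w_m$ be a word of distinct elements of $E$ with $i\le r$ descents and $j\le s$ ascents. Put
\[
F^w_p=\cl_{\M^{(i)}}\{w_0,\dots,w_p\},\qquad
G^w_p=\cl_{\N^{(j)}}\{w_p,\dots,w_m\},\qquad
Z_p=F^w_p\cap G^w_p.
\]
The word is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every $e\in E$ lies in some $Z_p$ with $w_p\ge e$, and
\item[(A2)] $w_p\notin Z_q$ whenever $w_p<w_q$.
\end{enumerate}
Let $W_{i,j}(\M,\N)$ be the set of admissible words with $i$ descents and $j$ ascents. It is empty by convention unless $0\le i\le r$ and $0\le j\le s$.
\end{definition}

We extend a chain of columns $F_1|G_1<\dots<F_k|G_k$ by $F_0|G_0=\emptyset|E$ and $F_{k+1}|G_{k+1}=E|\emptyset$, which do not count toward its length. For $0\le l\le k$, its \emph{step} $l$ goes from column $l$ to column $l+1$, and has \emph{gap}
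\[
D_l=E-(F_l\cup G_{l+1}).
\]

Suppose that $\F|\G$ is a biflag of $(\M^{(r-a)},\N^{(s-b)})$. Let $\rho_l$ and $\sigma_l$ be the amounts by which the ranks of the flat and the coflat change at step $l$, measured in these truncations. If $D_l\neq\emptyset$, put
\[
P_l=(\M/F_l)|D_l,\qquad Q_l=(\N/G_{l+1})|D_l,\qquad W_l=W_{\rho_l-1,\sigma_l-1}(P_l,Q_l).
\]
The minors $P_l$ and $Q_l$ are loopless. If $D_l=\emptyset$, let $W_l$ consist of the empty word when $\rho_l+\sigma_l=1$, and let $W_l=\emptyset$ otherwise.

\begin{theorem}\label{thm:general}
Let $\M$ and $\N$ be any loopless matroids on $E$. Let $\F|\G$ be a biflag of length $k$, and let $k+a+b+c=r+s$. Then $x_{\F|\G}\,\gamma^a\og^b\delta^c=0$ unless $a\le r$, $b\le s$, and $\F|\G$ is a biflag of $(\M^{(r-a)},\N^{(s-b)})$. In that case,
\[
x_{\F|\G}\,\gamma^a\,\og^b\,\delta^c=\sum_{\bw\in W_0\times\dots\times W_k}x_{\F^+(\bw)|\G^+(\bw)},
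\]
and each summand is the monomial of a biflag of length $r+s$.
\end{theorem}

In other words, the Minkowski weight of $\gamma^a\og^b\delta^c$ on the cone of $\F|\G$ is $|W_0|\cdots|W_k|$. For the empty biflag we get
\[
\deg(\gamma^a\og^b\delta^c)=|W_{r-a,s-b}(\M,\N)|.
\]

The words reduce to tree nodes for a large class of pairs. Call $(\M,\N)$ a \emph{perspective pair} if every flat of $\N^\perp$ is a flat of $\M$, that is, if $\N^\perp$ is a quotient of $\M$. Let $T_{\M,\N^\perp}(x,y,z)$ be Las Vergnas's Tutte polynomial of this quotient \cite{LV}. It equals $T_\M(x,y)$ when $\N=\M^\perp$.

\begin{theorem}\label{thm:perspective}
For a perspective pair, Theorem \ref{thm:nodes} holds in $A_{\M,\N}$ with $r+s$ in place of $n-1$, and
\[
y^{r+s+1-n}\,T_{\M,\N^\perp}(x,y,x/y)=x^{r+1}y^{s+1}+(x+y-xy)\sum_{a+b+c=r+s}\deg(\gamma^a\og^b\delta^c)\,x^ay^b.
\]
\end{theorem}

For a general pair, the internal nodes give only a lower bound, and it can be strict (Example \ref{ex:peak}).

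\begin{remark}
When $r+s=n$, the number $\deg(\delta^n)$ is the degree of the addition map on $\trop(\M)\times\trop(\N)$. This is the \emph{flip product} of \cite{Flip}, where it is computed by a recursion, and Theorem \ref{thm:general} expresses it as a number of permutations of $E$. For graphic pairs arising in rigidity theory, a lower bound in terms of $nbc$ bases, similar in spirit to ours, appears in \cite{Rigid}.

Our method rests on two ideas of \cite{ADH2}: the canonical expansion of powers of $\delta$, and the vanishing caused by powers of $\gamma$. We reprove the forms of them that we need. The analysis of the surviving terms in \cite{ADH2} uses complements of bases of $\M^\perp$, and so needs $b=0$. We replace it by the description through words and by Lemma \ref{lem:nopeak}.
\end{remark}

\section{Biflags, words, and nodes.}\label{sec:biflags}

\subsection{Combinatorics of biflags.}

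\begin{lemma}\label{lem:gaps}
For a chain of columns, the following hold.
\begin{enumerate}
\item We have $D_l=(F_{l+1}-F_l)\cap(G_l-G_{l+1})$, and the gaps partition the set of uncovered elements.
\item A column inserted in step $l$ covers no element of $D_{l'}$ for $l'\neq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $D_l$ follows from $F_l\cup G_l=F_{l+1}\cup G_{l+1}=E$. Each $e$ lies in $F_{l+1}-F_l$ for exactly one $l$, and it is covered if and only if $e\in G_{l+1}$. This proves (1). A column inserted in step $l$ covers a subset of $F_{l+1}\cap G_l$. The later gaps miss $F_{l+1}$, and the earlier gaps miss $G_l$. This proves (2).
\end{proof}

Consider a chain of columns of $(\M^{(i)},\N^{(j)})$. A step is a \emph{unit step} if one of the two flats changes rank by one and the other does not change. A chain with only unit steps is a \emph{staircase}. It has length $i+j+1$ and covers $E$.

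\begin{lemma}\label{lem:saturated}
A biflag of $(\M^{(i)},\N^{(j)})$ has length at most $i+j$. If equality holds, then exactly one step has a nonempty gap. Both ranks change by one at that step, and all other steps are unit steps.
\end{lemma}

\begin{proof}
The rank changes add up to $i+j+2$. Each step contributes at least $1$. Some step has a nonempty gap, and every such step contributes at least $2$ by Lemma \ref{lem:gaps}.
\end{proof}

We call a biflag of $(\M^{(i)},\N^{(j)})$ of length $i+j$ an \emph{$(i,j)$-saturated} biflag. Its largest proper flat has rank $i$, and its largest proper coflat has rank $j$. Here and below, $\emptyset$ counts as a proper flat and a proper coflat of every biflag.

\begin{lemma}\label{lem:extend}
Let $\F|\G$ be $(i,j)$-saturated with $i<r$, and let $F$ be its largest proper flat. Let $F'\supset F$ be a flat of $\M$ of rank $i+1$. There is exactly one flat $G'$ of $\N^{(j)}$ for which $F'|G'$ is a biflat whose addition to $\F|\G$ gives a biflag. This biflag is $(i+1,j)$-saturated. The same holds with the roles of $\M$ and $\N$ exchanged.
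\end{lemma}

\begin{proof}
Let $l$ be the step with $F_l=F$ and $F_{l+1}=E$. The new column must go in this step, so $G'\in\{G_l,G_{l+1}\}$ by Lemma \ref{lem:saturated}.

If $G_l=G_{l+1}$, then $F'|G_l$ is a biflat. The nonempty gap lies at another step and stays uncovered.

Otherwise, $D_l$ is the unique nonempty gap. The pair $F'|G_l$ is a biflat, and it leaves part of $D_l$ uncovered exactly when $F'\cup G_{l+1}\ne E$. The pair $F'|G_{l+1}$ is a biflat exactly when $F'\cup G_{l+1}=E$, and it covers nothing in $D_l$. So exactly one choice works.
\end{proof}

\begin{definition}\label{def:extension}
Let $\F|\G$ be $(r-a,s-b)$-saturated, with largest proper flat $F$. Let $\{u_1>\dots>u_{a+1}\}$ be the lexicographically smallest basis of $\M/F$. Use Lemma \ref{lem:extend} to insert the flats
\[
\cl_\M(F\cup u_1),\ \dots,\ \cl_\M(F\cup\{u_1,\dots,u_a\})
\]
in this order. Then insert $b$ coflats by the same rule applied to $\N$. The result is a biflag $\F^+|\G^+$ of length $r+s$, called the \emph{extension} of $\F|\G$.
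\end{definition}

\subsection{Extended biflags of admissible words.}

The conditions (A1) and (A2) describe a greedy process.

\begin{lemma}\label{lem:greedy}
Let $U\subseteq E$. Suppose that some elements of $U$ are called labels, and that each label $e$ comes with a set $Z(e)\ni e$. The conditions
\begin{enumerate}
\item[(L1)] every $f\in U$ lies in $Z(e)$ for some label $e\ge f$, and
\item[(L2)] $e\notin Z(e')$ for all labels $e<e'$
\end{enumerate}
hold if and only if the sets $Z(e)$ cover $U$ and
\begin{equation}\label{eq:greedy}
e=\max\Big(U-\bigcup_{e'>e}Z(e')\Big)\quad\text{for every label $e$.}
\end{equation}
\end{lemma}

\begin{proof}
By (L2), the label $e$ belongs to the set in \eqref{eq:greedy}. By (L1), no larger element does. Conversely, \eqref{eq:greedy} gives (L2) directly. For (L1), let $f\in U$. If no label is smaller than $f$, use the fact that $U$ is covered. Otherwise, apply \eqref{eq:greedy} to the largest label smaller than $f$.
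\end{proof}

\begin{lemma}\label{lem:staircase}
For $w\in W_{i,j}(\M,\N)$, the pairs $F^w_p|G^w_p$ form a staircase of $(\M^{(i)},\N^{(j)})$. The flat grows at each descent of $w$, and the coflat shrinks at each ascent.
\end{lemma}

\begin{proof}
By (A1), each $e\in E$ lies in some $Z_q$. Then $e\in F^w_p$ for $p\ge q$ and $e\in G^w_p$ for $p\le q$. So every pair is a column.

If $w_{p-1}>w_p$, then $w_p\notin Z_{p-1}$ by (A2). Since $w_p\in G^w_{p-1}$, we get $w_p\notin F^w_{p-1}$. Thus the flat grows at each of the $i$ descents. It starts at rank $1$ and cannot exceed rank $i+1$. Hence it grows by one at each descent, is unchanged at each ascent, and ends at $E$. The coflats are treated symmetrically.
\end{proof}

Now let $\F|\G$ be a biflag of $(\M^{(r-a)},\N^{(s-b)})$ as in Theorem \ref{thm:general}, and let $U$ be the union of its gaps. Suppose $D_l\neq\emptyset$. For $X\subseteq D_l$, we have
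\begin{equation}\label{eq:rank}
\rk_{\M^{(r-a)}}(F_l\cup X)=\rk_\M(F_l)+\min\{\rk_{P_l}(X),\rho_l\}.
\end{equation}
If $F_{l+1}=E$, this is the definition of truncation. If not, it holds because $F_l\cup X$ lies in the proper flat $F_{l+1}$. Consequently, when $\rk P_l\ge\rho_l$,
\begin{equation}\label{eq:trace}
\cl_{\M^{(r-a)}}(F_l\cup X)\cap D_l=\cl_{P_l^{(\rho_l-1)}}(X).
\end{equation}
The same statements hold for $G_{l+1}$, $Q_l$, and $\sigma_l$.

Let $\bw\in W_0\times\dots\times W_k$. For each nonempty word $w=w_0\cdots w_m\in W_l$ of $\bw$, insert in step $l$ the pairs
\begin{equation}\label{eq:columns}
\cl_{\M^{(r-a)}}(F_l\cup\{w_0,\dots,w_p\})\ \big|\ \cl_{\N^{(s-b)}}(G_{l+1}\cup\{w_p,\dots,w_m\}),\qquad 0\le p\le m.
\end{equation}
Give the $p$-th pair the label $w_p$. For any labelled column, write $Z(e)$ for the set covered by the column with label $e$.

\begin{proposition}\label{prop:wordbiflag}
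The result is a staircase whose labels satisfy (L1) and (L2) on $U$. Deleting the column with the smallest label leaves an $(r-a,s-b)$-saturated biflag $\F(\bw)|\G(\bw)$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, the $p$-th pair in \eqref{eq:columns} meets $D_l$ in $F^w_p|G^w_p$. By Lemma \ref{lem:staircase}, its two sets therefore have union containing $F_l\cup G_{l+1}\cup D_l=E$, so it is a column. These columns lie between columns $l$ and $l+1$. By \eqref{eq:rank} and Lemma \ref{lem:staircase}, they divide step $l$ into unit steps. The steps with empty gap are unit steps already, since $W_l\ne\emptyset$.

By Lemma \ref{lem:gaps}(2), conditions (L1) and (L2) can be checked one gap at a time, where they are (A1) and (A2). The smallest label lies in $U$, so by (L2) no other column covers it. Hence the remaining $(r-a)+(s-b)$ columns are biflats and form a biflag.
\end{proof}

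We write $\F^+(\bw)|\G^+(\bw)$ for the extension of $\F(\bw)|\G(\bw)$.

\subsection{Extended biflags of nodes and bases.}

A word is \emph{V-shaped} if $w_0>\dots>w_i<\dots<w_m$ for some $0\le i\le m$. Pivots decrease along each path of the Tutte tree. So an internal node $v=(S,T)$ with pivot $e$ gives a V-shaped word $w(v)$: list $S$ in decreasing order, then $e$, then $T$ in increasing order.

\begin{lemma}\label{lem:V}
For any pair $(\M,\N)$, the map $v\mapsto w(v)$ is a bijection from the internal nodes of type $(i,j)$ to the V-shaped words in $W_{i,j}(\M,\N)$.
\end{lemma}

\begin{proof}
Let $w$ be V-shaped with smallest letter $w_i$. Put $S=\{w_0,\dots,w_{i-1}\}$ and $T=\{w_{i+1},\dots,w_m\}$. If $w$ is admissible, or if $w$ comes from an internal node, then $S\cup w_i$ is independent in $\M$ and $T\cup w_i$ is independent in $\N$. In the first case this follows from Lemma \ref{lem:staircase}, and in the second from the choice of pivots. So we may assume these independences. Then
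\[
Z_p=\cl_\M\{w_0,\dots,w_p\}\ \ (p<i),\qquad Z_i=E,\qquad Z_p=\cl_\N\{w_p,\dots,w_m\}\ \ (p>i).
\]
By Lemma \ref{lem:greedy}, the word is admissible if and only if every letter $e$ is the largest element outside $\cl_\M(S_{>e})\cup\cl_\N(T_{>e})$. This says exactly that $(S,T)$ is an internal node with pivot $w_i$.
\end{proof}

We write $\F(v)|\G(v)$ and $\F^+(v)|\G^+(v)$ for the biflags of $w(v)$, formed starting from the empty biflag. The first has no mixed biflats, and its table is
\[
\begin{array}{|ccc|ccc|}\hline
\cl_\M(w_0)&\cdots&\cl_\M(S)&E&\cdots&E\\
E&\cdots&E&\cl_\N(T)&\cdots&\cl_\N(w_m)\\ \hline
\end{array}\ .
\]

Now let $(\M,\N)$ be a perspective pair. We have $\cl_\M(X)\subseteq\cl_{\N^\perp}(X)$, and a circuit and a cocircuit of $\N^\perp$ never meet in exactly one element. Therefore
\begin{equation}\label{eq:exclusive}
e\notin\cl_\M(X)\cap\cl_\N(Y)\quad\text{whenever $X$, $Y$, $\{e\}$ are pairwise disjoint.}
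\end{equation}
Let $\mathscr B$ be the collection of sets $B$ that are independent in $\M$ and whose complement $B^\perp$ is independent in $\N$. Put
\[
\IA(B)=\{e\in B\mid e\in\cl_\N(B^\perp_{>e})\},\qquad
\EA(B)=\{e\in B^\perp\mid e\in\cl_\M(B_{>e})\}.
\]
For $\N=\M^\perp$, these are the bases and their internally and externally active sets. The activity expansion of Tutte and Crapo, as extended by Las Vergnas \cite{LV}, states that
\begin{equation}\label{eq:LV}
T_{\M,\N^\perp}(x,y,z)=\sum_{B\in\mathscr B}x^{|\IA(B)|}\,y^{|\EA(B)|}\,z^{r+1-|B|}.
\end{equation}
The next lemma is classical for $\N=\M^\perp$. We include a proof that covers perspective pairs.

\begin{lemma}\label{lem:leaves}
The map $B\mapsto(B-\IA(B),\,B^\perp-\EA(B))$ is a bijection from $\mathscr B$ to the leaves of the Tutte tree.
\end{lemma}

\begin{proof}
For any $B\subseteq E$, define $\IA(B)$ and $\EA(B)$ as above, and put $S=B-\IA(B)$ and $T=B^\perp-\EA(B)$. Suppose that $C\subseteq B_{>e}\cup e$ is a circuit of $\M$. An element $f>e$ of $C\cap\IA(B)$ would lie in $\cl_\M(C-f)\cap\cl_\N(B^\perp_{>f})$, contrary to \eqref{eq:exclusive}. Hence $e\in\cl_\M(B_{>e})$ if and only if $e\in\cl_\M(S_{>e})$. Symmetrically, $e\in\cl_\N(B^\perp_{>e})$ if and only if $e\in\cl_\N(T_{>e})$.

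Build a member of $\mathscr B$ by scanning $E$ in decreasing order. An element $e\in\cl_\M(S_{>e})$ must go into $B^\perp$, where it is active. An element $e\in\cl_\N(T_{>e})$ must go into $B$, where it is active. By \eqref{eq:exclusive}, these cases never occur together. Any other $e$ is the pivot of $(S_{>e},T_{>e})$. It may go on either side, and it is not active. The possible scans are thus the paths from the root to a leaf.
\end{proof}

Take $\N=\M^\perp$, and let $B$ be a basis with $|\IA(B)|=a+1$ and $|\EA(B)|=b+1$, where $a,b\geq 0$. Its leaf $(S,T)$ has type $(r-a,s-b)$, so $\cl_\M(S)|\cl_\N(T)$ is a mixed biflat. Add this biflat to the biflag of the parent of the leaf. The result is a chain in which the pivot of the parent is still uncovered, so it is an $(r-a,s-b)$-saturated biflag. We call its extension $\F^+(B)|\G^+(B)$.

\begin{example}
In the pyramid, the node $v=(\{7\},\{6\})$ has pivot $5$ and word $756$. It contributes to $\gamma^2\og^2\delta^2$ the extended biflag
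\[
\begin{array}{|cccccc|}\hline
7&237&12367&E&E&E\\
E&E&E&12567&267&6\\ \hline
\end{array}\ .
\]
The basis $B=0137$ has $\IA(B)=01$, $\EA(B)=2$, and leaf $(37,456)$. It contributes to $\epsilon\gamma\delta^4$ the extended biflag
\[
\begin{array}{|cccccc|}\hline
7&237&12367&E&E&E\\
E&01456&01456&01456&156&6\\ \hline
\end{array}\ .
\]
\end{example}

\section{Lower bound for $\gamma^a\og^b\delta^c$.}

We first expand the power of $\delta$, and then determine the effect of $\gamma^a\og^b$ on each term. This will show that every term predicted by Theorem \ref{thm:general} occurs.

\subsection{The canonical expansion of $x_{\F|\G}\,\delta^c$.}

Let $\F|\G$ be a biflag with uncovered set $U$. A \emph{table of order $c$} over $\F|\G$ is a biflag obtained by adding $c$ biflats, together with a labelling of the new biflats by distinct elements of $U$, such that $e\in Z(e)$ for each label $e$ and \eqref{eq:greedy} holds. We write $x_\tau$ for the monomial of the biflag of a table $\tau$. The following is the canonical expansion of \cite[Section 3.1]{ADH2}.

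\begin{lemma}\label{lem:canonical}
We have $x_{\F|\G}\,\delta^c=\sum_\tau x_\tau$, summed over the tables of order $c$. For each such $\tau$, the product $x_\tau\delta$ is the sum of $x_{\tau'}$ over the tables $\tau'$ of order $c+1$ that become $\tau$ when the column with the smallest label is deleted.
\end{lemma}

\begin{proof}
Let $e$ be the largest element not covered by $\tau$. By \eqref{eq:greedy}, it is smaller than every label. Each biflat occurring in $\delta_e$ covers $e$, so it does not belong to $\tau$. The terms of $x_\tau\delta_e$ that are biflags, with the new column labelled $e$, are exactly the tables $\tau'$ in the statement. The other terms vanish. Deleting the column with the smallest label from any table gives a table, so the first claim follows by induction.
\end{proof}

\subsection{Multiplying by $\gamma^a\og^b$ truncates both matroids.}

\begin{lemma}\label{lem:truncate}
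Let $\F|\G$ be a biflag with largest proper flat $F$ and largest proper coflat $G$.
\begin{enumerate}
\item If $\rk_\M F>r-a$ or $\rk_\N G>s-b$, then $x_{\F|\G}\,\gamma^a\og^b=0$.
\item If $\F|\G$ is $(r-a,s-b)$-saturated, then $x_{\F|\G}\,\gamma^a\og^b=x_{\F^+|\G^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e\notin F$. A nonzero term of $x_{\F|\G}\gamma_e$ adds a biflat $F'|G'$ in which $F'$ is a proper flat that contains $e$ and is comparable with $F$. Hence $F'\supseteq F\cup e$. So multiplication by $\gamma$ gives a sum of biflag monomials whose largest proper flat has larger rank. That rank is at most $r$, and the same argument applies to $\og$. This proves (1).

For (2), suppose $a>0$ and take $e=u_1$ as in Definition \ref{def:extension}. By (1), a term of $x_{\F|\G}\gamma_e$ is annihilated by $\gamma^{a-1}\og^b$ unless $F'=\cl_\M(F\cup u_1)$ and $G'$ is a flat of $\N^{(s-b)}$. By Lemma \ref{lem:extend}, exactly one term has this form, and it is $(r-a+1,s-b)$-saturated. Continue with $u_2,\dots,u_a$, and then treat $\og^b$ in the same way.
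\end{proof}

\subsection{Admissible words give resistant terms.}

Fix $\F|\G$ and $a,b,c$ as in Theorem \ref{thm:general}. By Lemma \ref{lem:truncate}(1), the vanishing statement of that theorem holds. So assume that $\F|\G$ is a biflag of $(\M^{(r-a)},\N^{(s-b)})$.

A table of order $c$ has length $(r-a)+(s-b)$. Adapting the terminology of \cite{ADH2}, we call it \emph{resistant} if its biflag is $(r-a,s-b)$-saturated. Every other table is annihilated by $\gamma^a\og^b$. Lemmas \ref{lem:canonical} and \ref{lem:truncate} therefore give
\begin{equation}\label{eq:resistant}
x_{\F|\G}\,\gamma^a\og^b\delta^c=\sum_{\tau\text{ resistant}}x_{\tau^+},
\end{equation}
where $\tau^+$ is the extension of the biflag of $\tau$.

\begin{proposition}\label{prop:lower}
For $\bw\in W_0\times\dots\times W_k$, the labelled biflag $\F(\bw)|\G(\bw)$ is a resistant table $\tau(\bw)$. The map $\bw\mapsto\tau(\bw)$ is injective.
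\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:wordbiflag} and Lemma \ref{lem:greedy}. To recover $\bw$, we need only the deleted label and its position. By \eqref{eq:greedy}, this label is the largest element not covered by $\tau(\bw)$. Its column lies in the unique step of $\tau(\bw)$ that is not a unit step.
\end{proof}

\section{Upper bound for $\gamma^a\og^b\delta^c$.}

It remains to show that there are no other resistant tables, and to identify the admissible words of a perspective pair.

\subsection{The resistant terms come from admissible words.}

\begin{proposition}\label{prop:upper}
Every resistant table $\tau$ equals $\tau(\bw)$ for some $\bw\in W_0\times\dots\times W_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:saturated}, $\tau$ has one step with a nonempty gap $D$, say from $F|G$ to $F'|G'$. Insert the column $F'|G$ in this step and label it $\max D$. The result is a staircase, and the new column covers $D$. Since $D$ is the uncovered set of $\tau$, the new label is the smallest one, and \eqref{eq:greedy} holds for all $c+1$ labels. By Lemma \ref{lem:greedy}, the labels satisfy (L1) and (L2).

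Consider step $l$ of the original biflag $\F|\G$. By Lemma \ref{lem:gaps}, the labels of the columns inserted there lie in $D_l$. If $D_l=\emptyset$, nothing is inserted, so $\rho_l+\sigma_l=1$ and $W_l$ consists of the empty word. Otherwise, $\rho_l+\sigma_l-1\geq1$ columns are inserted. Call them $A_0|B_0<\dots<A_m|B_m$, and let $w=w_0\cdots w_m$ be the word of their labels.

Suppose that $A_{p-1}\subsetneq A_p$ and $B_{p-1}=B_p$. Then $w_{p-1}\in Z(w_p)$, so (L2) forces $w_{p-1}>w_p$. Applying (L2) again gives $w_p\notin Z(w_{p-1})$. Since $w_p\in B_{p-1}$, we get $w_p\in A_p-A_{p-1}$. Symmetrically, if the coflat shrinks between columns $p-1$ and $p$, then $w_{p-1}<w_p$ and $w_{p-1}\in B_{p-1}-B_p$.

At the two ends, we have $w_0\in A_0-F_l$ and $w_m\in B_m-G_{l+1}$. All steps are unit steps, so $B_0=G_l$ and $A_m=F_{l+1}$. It follows that the columns $A_p|B_p$ are given by \eqref{eq:columns}, and that $w$ has $\rho_l-1$ descents and $\sigma_l-1$ ascents. By \eqref{eq:rank} and its analogue for $\N$, we have $\rk P_l\ge\rho_l$ and $\rk Q_l\ge\sigma_l$.

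Now \eqref{eq:trace} shows that $Z(w_p)\cap D_l$ is the set $Z_p$ of Definition \ref{def:words} for the pair $(P_l,Q_l)$. By Lemma \ref{lem:gaps}(2), conditions (L1) and (L2) restrict to (A1) and (A2) on $D_l$. So $w\in W_l$. These words form the required tuple $\bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine \eqref{eq:resistant} with Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\subsection{The admissible words of a perspective pair have no peaks.}

\begin{lemma}\label{lem:nopeak}
Every admissible word of a perspective pair is V-shaped.
\end{lemma}

\begin{proof}
Suppose that $w_{p-1}<w_p>w_{p+1}$. By Lemma \ref{lem:staircase},
\[
F^w_{p-1}=F^w_p\subsetneq F^w_{p+1}\qquad\text{and}\qquad G^w_{p-1}\supsetneq G^w_p=G^w_{p+1}.
\]
Thus $F^w_{p-1}$ and $G^w_{p+1}$ are proper, so they are closures in the untruncated matroids. Both contain $w_p$. Hence
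\[
w_p\in\cl_\M\{w_0,\dots,w_{p-1}\}\cap\cl_\N\{w_{p+1},\dots,w_m\},
\]
contrary to \eqref{eq:exclusive}.
\end{proof}

\begin{example}\label{ex:peak}
The lemma fails for general pairs. Let $E=\{0,1,2\}$, and let $\M$ and $\N$ have rank $2$, with parallel classes $\{0\},\{1,2\}$ and $\{1\},\{0,2\}$, respectively. The two nodes of type $(1,1)$ are $(\{2\},\{0\})$ and $(\{1\},\{2\})$, and both are leaves. However, $W_{1,1}(\M,\N)=\{120\}$, so $\deg(\delta^2)=1$.
\end{example}

\subsection{The mixed intersections determine the Tutte polynomial.}

\begin{proof}[Proof of Theorems \ref{thm:nodes}, \ref{thm:tutte}(1), and \ref{thm:perspective}]
Let $(\M,\N)$ be a perspective pair. Theorem \ref{thm:general} for the empty biflag, together with Lemmas \ref{lem:V} and \ref{lem:nopeak}, gives the expansion of $\gamma^a\og^b\delta^c$ over the internal nodes of type $(r-a,s-b)$.

Let $I$ and $L$ be the sums of $x^{-|S|}y^{-|T|}$ over the internal nodes and over the leaves. Every node other than the root is one of the two children of an internal node, so
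\[
I+L=1+(x^{-1}+y^{-1})\,I.
\]
Multiplying by $x^{r+1}y^{s+1}$, we obtain
\[
\sum_{\text{leaves}}x^{r+1-|S|}y^{s+1-|T|}=x^{r+1}y^{s+1}+(x+y-xy)\sum_{a+b+c=r+s}\deg(\gamma^a\og^b\delta^c)\,x^ay^b.
\]
By Lemma \ref{lem:leaves}, the leaf of $B\in\mathscr B$ contributes
\[
x^{|\IA(B)|}\,y^{|\EA(B)|}\,(x/y)^{r+1-|B|}\,y^{r+s+1-n}
\]
to the left side. Now apply \eqref{eq:LV}. Taking $\N=\M^\perp$ gives Theorems \ref{thm:nodes} and \ref{thm:tutte}(1).
\end{proof}

\begin{remark}\label{rem:recover}
Let $\N=\M^\perp$, and let $(S,T)$ be an internal node of type $(r-k,s)$ with pivot $e$. Then $T\cup e$ spans $\M^\perp$, so $(S,T\cup e)$ is a leaf. Every leaf of type $(r-k,s+1)$ arises in this way. By Lemma \ref{lem:leaves}, these leaves correspond to the $nbc$ bases $B$ of internal activity $k+1$, with
\[
S=B-\IA(B)\qquad\text{and}\qquad T=B^\perp-\min B^\perp.
\]
So the biflag of the node is the $nbc$ biflag of \cite{ADH2}. Each element of $\IA(B)$ is the minimum of a cocircuit that avoids $S$, so $\IA(B)$ is the lexicographically smallest basis of $\M/S$. By the uniqueness in Lemma \ref{lem:extend}, the extended biflags also agree.
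\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tutte}(2)]
Here $\N=\M^\perp$. Expand $\delta^c$ over the tables $\tau$ of order $c$ over the empty biflag. By Proposition \ref{prop:lower} and Lemma \ref{lem:V}, every internal node of depth $c$ gives one such table. By Proposition \ref{prop:upper} and Lemma \ref{lem:nopeak}, a table of any order that is resistant for some exponents comes from an internal node.

Suppose first that $\tau$ does not come from a node. Then
\[
x_\tau\gamma^{a+1}\og^b=x_\tau\gamma^a\og^{b+1}=0.
\]
Deleting the column with the smallest label from the table of a node gives the table of its parent. So no table in the expansion of $x_\tau\delta$ comes from a node, and $x_\tau\delta\gamma^a\og^b=0$. Hence $x_\tau\epsilon\gamma^a\og^b=0$.

Suppose next that $\tau$ comes from an internal node $(S,T)$ with pivot $e$. Write $\epsilon$ as the sum of the variables of the mixed biflats $F|G$, none of which belongs to $\tau$. A nonzero term $x_\tau x_{F|G}\gamma^a\og^b$ must have $F\supseteq S$ and $G\supseteq T$, since the columns must form a chain. By Lemma \ref{lem:truncate}(1), it must also have $\rk_\M F\le r-a$ and $\rk_\N G\le s-b$. Now
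\[
(r-a)+(s-b)=c+1=|S|+|T|+1,
\]
and the pivot $e$ lies in $F$ or in $G$. This forces $F|G=\cl_\M(S')|\cl_\N(T')$ for a child $(S',T')$ of type $(r-a,s-b)$. This child is a leaf, because $F\cup G=E$.

Conversely, each leaf of this type arises exactly once, from its parent. By Lemma \ref{lem:leaves}, these leaves correspond to the bases $B$ with activities $a+1$ and $b+1$. By Lemma \ref{lem:truncate}(2), the leaf of $B$ contributes $x_{\F^+(B)|\G^+(B)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lorentz}]
The conormal fan is a Lefschetz fan, and $\gamma,\og,\delta$ are convex on it \cite{ADH1}. We use the following consequence of its Hodge--Riemann relations \cite[Sections 1.4 and 5]{ADH1}. For strictly convex classes $\ell_1,\dots,\ell_{n-1}$, the degree of $\ell_1\cdots\ell_{n-1}$ is positive, and the form
\[
(\eta,\eta')\longmapsto\deg(\eta\,\eta'\,\ell_3\cdots\ell_{n-1})
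\]
on classes of degree one has at most one positive eigenvalue.

Let $\ell$ be strictly convex and let $\lambda>0$. The polynomial
\[
\deg\big(x(\gamma+\lambda\ell)+y(\og+\lambda\ell)+z(\delta+\lambda\ell)\big)^{n-1}
\]
then has positive coefficients, and the Hessian of each of its quadratic partial derivatives has at most one positive eigenvalue. Such a polynomial is Lorentzian, and limits of Lorentzian polynomials are Lorentzian \cite[Section 2]{BH}. Letting $\lambda\to0$ proves the first claim. The three inequalities come from the principal $2\times2$ minors of the Hessians of the limit. Theorem \ref{thm:tutte}(1) identifies the $d_{a,b}$ with the coefficients of the stated quotient.
\end{proof}

\subsection{The pushforwards extend the Chern--Schwartz--MacPherson cycles.}

We end with an application of Theorem \ref{thm:general} outside the top degree. Take $\N=\M^\perp$, and let $\pi$ be the projection from the conormal fan to the Bergman fan of $\M$. For a flag of flats
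\[
\F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{k+1}=E),
\]
put $K_l=(\M|F_{l+1})/F_l$ and $\nu_l=|F_l|-\rk_\M F_l$.

\begin{corollary}
Let $b\le s$ and $k+b+c=n-1$. The weight of $\pi_*(\og^b\delta^c\cap1_{\M,\M^\perp})$ on the cone of $\F$ is $m_0\cdots m_k$, where
\[
m_l=\begin{cases}
t_{0,\,1+\max(b-\nu_l,0)}(K_l)&\text{if }\nu_{l+1}>\max(b,\nu_l),\\
1&\text{if }\nu_{l+1}\le\max(b,\nu_l)\text{ and }\rk K_l=1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

For $b=0$, the factors are the beta invariants of the minors $K_l$. This recovers \cite[Theorem 1.1]{ADH1}, which identifies the pushforward, up to sign, with a Chern--Schwartz--MacPherson cycle of \cite{LRS}.

\begin{proof}
The weight is the sum of $\deg(x_{\F|\G}\og^b\delta^c)$ over the biflags of length $k$ whose flats are $F_1,\dots,F_k$. Apply Theorem \ref{thm:general} with $a=0$. In a nonzero term, every $W_l$ is nonempty. If $D_l=\emptyset$, then $G_l=G_{l+1}$. Otherwise, $G_l$ is spanned by $G_{l+1}\cup D_l$ in $\N^{(s-b)}$. In both cases $G_l$ is the closure of $G_{l+1}\cup(F_{l+1}-F_l)$. By descending induction,
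\[
G_l=\cl_{\N^{(s-b)}}(E-F_l),
\]
so there is only one candidate for $\G$. This coflat has rank $s+1-\max(b,\nu_l)$ in $\N^{(s-b)}$, and hence
\[
\sigma_l=\max(b,\nu_{l+1})-\max(b,\nu_l).
\]

If $\sigma_l=0$, the gap is empty. Then $|W_l|$ is $1$ when $K_l$ has rank one, and $0$ otherwise.

If $\sigma_l>0$, then $G_{l+1}=\cl_\N(E-F_{l+1})$. So $D_l$ is the set of elements of $K_l$ that are not coloops, and it is nonempty. This case occurs for some $l$, so the candidate is a biflag. If $K_l$ has a coloop, then $\rk P_l<\rho_l$, and both $|W_l|$ and $m_l$ vanish. Otherwise $(P_l,Q_l)=(K_l,K_l^\perp)$, and $|W_l|=d_{0,b'}(K_l)$ with
\[
b'=\nu_{l+1}-\nu_l-\sigma_l=\max(b-\nu_l,0).
\]
Setting $x=0$ in Theorem \ref{thm:tutte}(1) gives $d_{0,b'}(K_l)=t_{0,b'+1}(K_l)$, as required.
\end{proof}

\end{document}
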